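\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfp}{\mathfrak{p}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An Elementary Solution of the Steinitz Realization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11R04 (primary), 11R09, 11R29 (secondary)}
\keywords{Steinitz classes; Class groups; Squarefree discriminants}

\begin{document}

\begin{abstract}
Vemulapalli proved that, for every number field $K$ and every $n\geq 2$, each ideal class of $K$ is the Steinitz class of an extension of degree $n$ whose discriminant is squarefree. We give a short elementary proof. It uses neither the Chebotarev density theorem, nor the existence of primes in ideal classes, nor the rings attached to binary forms.
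\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $n\geq 2$ an integer. If $L/K$ has degree $n$, then the $\cO_K$-module $\cO_L$ is isomorphic to $\cO_K^{n-1}\oplus\mfb$ for some fractional ideal $\mfb$. The class of $\mfb$ depends only on $L/K$; it is the \emph{Steinitz class} $\St(L/K)\in\Cl(K)$. The \emph{Steinitz realization problem} is to decide whether these classes exhaust $\Cl(K)$.

In small degrees this follows from the equidistribution theorems of Kable and Wright \cite{kab} for $n=2,3$ and of Bhargava, Shankar, and Wang \cite{bsw} for $n=4,5$. Vemulapalli \cite{vem} settled all degrees by adapting Kedlaya's construction of polynomials with squarefree discriminant \cite{ked}. We know of no other proof for general $n$. Our aim is to give a simpler one.

\begin{theorem}[Vemulapalli]\label{mainthm}
Each class in $\Cl(K)$ equals $\St(L/K)$ for infinitely many extensions $L/K$ of degree $n$ whose relative discriminant is squarefree.
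\end{theorem}

Here is the plan. Represent the inverse of the given class by an integral ideal $\mfa$ coprime to $n(n-1)$, as the Chinese remainder theorem allows. In Section~\ref{sec:ring} we check that a root of any polynomial $f$ as in the next theorem generates an extension with Steinitz class $[\mfa^{-1}]$ and discriminant $\mfa^{-2}\Disc(f)$. These discriminants have unbounded norm, so Theorem~\ref{mainthm} follows.

\begin{theorem}\label{polythm}
Let $\mfa\subseteq\cO_K$ be any ideal coprime to $n(n-1)$. There are monic polynomials $f\in\cO_K[x]$ of degree $n$, with discriminants of arbitrarily large norm, such that:
\begin{enumerate}
\item $f$ is irreducible in $K[x]$;
\item $f'(0)\in\mfa$ and $f(0)\in\mfa^2$;
\item $\mfa^{-2}\Disc(f)$ is a squarefree integral ideal.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{vem}, where $\mfa$ is a prime coprime to $n!$ of norm greater than $n^{n-2}$. Like \cite{ked} and \cite{vem}, we vary the constant term of a polynomial whose derivative splits into linear factors. The argument is shortened in three ways.

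First, we do not impose irreducibility. Both earlier papers force it modulo an auxiliary prime at which the derivative must also split, and they find that prime with the Chebotarev density theorem. We observe that (3) implies (1) once all conjugates of the constant term are large.

Second, the polynomial is not assembled from prescribed reductions at several primes. It is chosen over $\ZZ$, congruent to $x^n-x^{n-1}$ modulo one integer, and the factor $\mfa^2$ of the discriminant is placed at the simple critical point $(n-1)/n$. This removes the Schwartz--Zippel argument of \cite{vem}, and $\mfa$ need be neither prime nor large.

Third, one quadratic equation replaces Wood's rings \cite{wood} and their multiplication tables, and a union bound replaces the asymptotic squarefree sieve.

\subsection{Acknowledgements}
The reduction to conditions (1)--(3) is due to Vemulapalli, and the lattice in Lemma~\ref{ringlemma} is the module $R_f(\mfa)$ of \cite{vem}. Our check of its integrality is a variant of the computation behind Dedekind's index criterion. Three ideas come from Kedlaya \cite{ked}: factoring the discriminant by means of rational critical points, reducing to a trinomial at small primes, and the proof of Lemma~\ref{distinctlemma}, which follows \cite[Lemma 2.4]{ked}. The count in Lemma~\ref{countlemma} is the standard first step of a squarefree sieve. No result of the cited papers is assumed below.

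\section{Construction of $\cO_L$}\label{sec:ring}

Let $f\in\cO_K[x]$ be monic of degree $n$ and satisfy (1)--(3). Let $\theta$ be a root of $f$ and put $L=K(\theta)$. Write
\[
f(x)=x^2h(x)+ax+b,\qquad \eta=\theta h(\theta).
\]
Then $a\in\mfa$ and $b\in\mfa^2$. As $h$ is monic of degree $n-2$, the elements $1,\theta,\dots,\theta^{n-2},\eta$ form a basis of $\cO_K[\theta]$ with discriminant $\Disc(f)$.

\begin{lemma}\label{ringlemma}
We have
\[
\cO_L=\cO_K\oplus\dots\oplus\cO_K\theta^{n-2}\oplus\mfa^{-1}\eta.
\]
In particular, $\St(L/K)=[\mfa^{-1}]$ and $\Disc(L/K)=\mfa^{-2}\Disc(f)$.
\end{lemma}

\begin{proof}
Call the right side $\Lambda$. For $u\in\mfa^{-1}$, multiplying $f(\theta)=0$ by $u^2h(\theta)$ gives
\[
(u\eta)^2+(ua)(u\eta)+(u^2b)\,h(\theta)=0.
\]
Since $ua$ and $u^2b$ lie in $\cO_K$, the element $u\eta$ is integral over $\cO_K[\theta]$. Hence $\Lambda\subseteq\cO_L$. The discriminant of $\Lambda$ is $\Disc(L/K)$ times the square of the index ideal $[\cO_L:\Lambda]$. It also equals $\mfa^{-2}\Disc(f)$, which is squarefree. So the index ideal is trivial and $\Lambda=\cO_L$.
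\end{proof}

\section{Proof of Theorem~\ref{polythm}}

Write $\Nm$ for the absolute norm of an ideal, or of the ideal generated by an element, and $v_\mfp$ for the valuation at a prime $\mfp$ of $K$. The letter $\sigma$ ranges over the embeddings $K\to\CC$.

Put $m=n!\Nm(\mfa)$ and $r_1=(n-1)/n$. Given integers $r_2,\dots,r_{n-1}$ divisible by $n!\,m$, define
\[
g(x)=\int_0^x n(y-r_1)(y-r_2)\cdots(y-r_{n-1})\,dy.
\]
The integrand lies in $\ZZ[y]$ and is congruent to $ny^{n-1}-(n-1)y^{n-2}$ modulo $n!\,m$. Integration divides each coefficient by a divisor of $n!$. Thus $g\in\ZZ[x]$ is monic of degree $n$, and $g\equiv x^n-x^{n-1}\pmod m$.

Up to sign, the discriminant of $g(x)+t$ is its resultant with $g'$. Therefore
\begin{equation}\label{eq:disc}
\Disc(g+t)=\pm\,\ell_1(t)\cdots\ell_{n-1}(t),
\end{equation}
where $\ell_1(t)=n^n(t+g(r_1))$ and $\ell_i(t)=t+g(r_i)$ for $i\geq2$. These linear polynomials lie in $\ZZ[t]$, and the congruence for $g$ gives
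\begin{equation}\label{eq:cong}
\ell_1(t)\equiv n^nt-(n-1)^{n-1},\qquad \ell_2(t)\equiv\dots\equiv\ell_{n-1}(t)\equiv t\pmod m.
\end{equation}

Our first lemma selects $g$, and the second disposes of irreducibility.

\begin{lemma}\label{distinctlemma}
The integers $r_2,\dots,r_{n-1}$ can be chosen so that $g(r_1),\dots,g(r_{n-1})$ are distinct.
\end{lemma}

\begin{proof}
For $i<j$, regard $g(r_j)-g(r_i)$ as a polynomial over $\QQ$ in the variables $r_2,\dots,r_{n-1}$. At the point where $r_j=r_1+1$ and all other variables equal $r_1$, its value is $n\int_0^1y^{n-2}(y-1)\,dy\neq0$. The product of these polynomials is therefore nonzero, so it does not vanish on all of $(n!\,m\ZZ)^{n-2}$.
\end{proof}

Fix such a choice from now on.

\begin{lemma}\label{irredlemma}
Let $t\in\cO_K$ be such that $\mfa^{-2}\Disc(g+t)$ is a squarefree integral ideal. If $\min_\sigma|\sigma(t)|$ is large enough in terms of $g$ and $\mfa$, then $g+t$ is irreducible in $K[x]$.
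\end{lemma}

\begin{proof}
Write $\sigma(t)=-z^n$ with $z\in\CC$. As $|z|\to\infty$, the polynomial $z^{-n}(g(zx)+\sigma(t))$ tends to $x^n-1$, which has distinct roots. So the distances between the $n$ roots of $g+\sigma(t)$ tend to infinity. We may thus assume that they all exceed $\Nm(\mfa)$, for every $\sigma$.

Suppose that $g+t=f_1f_2$ with $f_1,f_2\in K[x]$ monic and nonconstant. Both factors lie in $\cO_K[x]$; let $R\in\cO_K$ be their resultant. Each $\sigma(R)$ is a nonempty product of differences of roots of $g+\sigma(t)$, so $\Nm(R)>\Nm(\mfa)$. On the other hand, the identity
\[
\Disc(g+t)=\Disc(f_1)\Disc(f_2)R^2
\]
gives $2v_\mfp(R)\leq 2v_\mfp(\mfa)+1$ for every $\mfp$. Hence $R$ divides $\mfa$, a contradiction.
\end{proof}

We now choose $t$. For each prime $\mfp$, there is some $t\in\cO_K$ with
\begin{equation}\label{eq:local}
v_\mfp(\ell_1(t))=2v_\mfp(\mfa)\qquad\text{and}\qquad v_\mfp(\ell_i(t))=0\quad\text{for all } i\geq2.
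\end{equation}
Indeed, $\mfa$ divides $m$, so there are three cases.
\begin{itemize}
\item Suppose $\mfp\nmid m$. There are more than $n$ residue classes modulo $\mfp$, and each $\ell_i$ vanishes on only one of them.
\item Suppose $\mfp\mid m$ and $\mfp\nmid\mfa$. The two integers $n^n\pm(n-1)^{n-1}$ are coprime, since they are odd and a common divisor divides both $2n^n$ and $2(n-1)^{n-1}$. By \eqref{eq:cong}, either $t=1$ or $t=-1$ works.
\item Suppose $\mfp\mid\mfa$, so that $\mfp\nmid n(n-1)$. The leading coefficient $n^n$ of $\ell_1$ is invertible modulo every power of $\mfp$, so we can arrange that $v_\mfp(\ell_1(t))=2v_\mfp(\mfa)$. Then \eqref{eq:cong} gives $n^nt\equiv(n-1)^{n-1}\not\equiv0\pmod\mfp$, and hence $\ell_i(t)\equiv t\not\equiv0\pmod\mfp$ for $i\geq2$.
\end{itemize}

Let $M=P!$, where $P$ is so large that $M$ is divisible by $m^3$ and by the nonzero integers $n^n(g(r_j)-g(r_i))$ for $i<j$. Condition \eqref{eq:local} depends only on $t$ modulo $\mfp^{2v_\mfp(\mfa)+1}$, and this power divides $M$ whenever $\mfp$ does. The Chinese remainder theorem therefore gives a coset $T=t_0+M\cO_K$ on which \eqref{eq:local} holds for all $\mfp\mid M$.

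Call $t\in T$ \emph{good} if no $\ell_i(t)$ is divisible by the square of a prime $\mfp\nmid M$. Such a prime cannot divide two of the $\ell_i(t)$, because it would then divide some $n^n(g(r_j)-g(r_i))$ with $i<j$. So \eqref{eq:disc} and \eqref{eq:local} show that, for good $t$, the ideal $\mfa^{-2}\Disc(g+t)$ is integral and squarefree, and $\ell_1(t)\in\mfa^2$.

Since $n$ is invertible modulo $\mfa^2$, we may pick $r\in\cO_K$ with $r\equiv r_1\pmod{\mfa^2}$. For good $t$, put
\[
f(x)=g(x+r)+t.
\]
Translation preserves the discriminant, so $f$ satisfies (3). It satisfies (2) because
\[
f'(0)\equiv g'(r_1)=0\qquad\text{and}\qquad f(0)\equiv n^{-n}\ell_1(t)\equiv0\pmod{\mfa^2}.
\]
When $\min_\sigma|\sigma(t)|$ is large, $f$ satisfies (1) by Lemma~\ref{irredlemma}, and $\Disc(f)$ has large norm by \eqref{eq:disc}. Only the following count remains.

\begin{lemma}\label{countlemma}
If $P$ is large enough, then $T$ contains good elements $t$ with $\min_\sigma|\sigma(t)|$ arbitrarily large.
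\end{lemma}

\begin{proof}
Let $d=[K:\QQ]$, and identify $\cO_K$ with $\ZZ^d$ by means of a basis $\omega_1,\dots,\omega_d$. Choose an integer $c$ with $c\geq\sum_j|\sigma(\omega_j)|$ for all $\sigma$. We show that any $P\geq 2nd(2c)^d$ will do.

For a positive integer $X$, let $B$ be the set of the $X^d$ elements of $\cO_K$ with all coordinates in $[0,X)$. A nonzero element of an ideal $\mfb\subseteq\cO_K$ has norm at least $\Nm(\mfb)$, so one of its coordinates has absolute value at least $\lambda=\Nm(\mfb)^{1/d}/c$. Each half-open cube of side $\lambda$ therefore contains at most one element of a given coset of $\mfb$. Covering $B$ by such cubes shows that the coset meets $B$ in at most
\begin{equation}\label{eq:box}
\Bigl(\frac{X}{\lambda}+1\Bigr)^d\leq\frac{(2cX)^d}{\Nm(\mfb)}+2^d
\end{equation}
elements.

Consider the elements $t=t_0+M(2cX+s)$ of $T$, where $s\in B$. Let $X\to\infty$ with all other choices fixed. Since $|\sigma(s)|\leq cX$, every $|\sigma(t)|$ eventually lies between two fixed positive multiples of $X$. In particular, each $\ell_i(t)$ is nonzero and has norm $O(X^d)$. Thus $\mfp^2\mid\ell_i(t)$ forces $\Nm(\mfp)=O(X^{d/2})$. There are $O(X^{d/2})$ such primes, since at most $d$ primes of $K$ lie above each rational prime. For the same reason,
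\[
\sum_{\mfp\nmid M}\frac{1}{\Nm(\mfp)^2}\leq d\sum_{k>P}\frac1{k^2}\leq\frac dP.
\]

The coefficient of $s$ in $\ell_i(t)$ is $M$ or $n^nM$. So for each $i$ and each $\mfp\nmid M$, the condition $\mfp^2\mid\ell_i(t)$ confines $s$ to one coset of $\mfp^2$. By \eqref{eq:box}, the number of $s\in B$ for which $t$ is not good is at most
\[
(n-1)(2cX)^d\,\frac dP+O(X^{d/2})\leq\frac{X^d}{2}+O(X^{d/2}).
\]
This is less than $X^d$ for all large $X$, which proves the lemma and hence Theorem~\ref{polythm}.
\end{proof}

\end{document}
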